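\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\1{{\bf 1}}
\def\Oc{{\cal O}}
\def\Fc{{\cal F}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\newcommand{\ass}[2]{\medskip\noindent{\bf Assumption (#1) (#2).}\ }

\title{Exit times of diffusions on an unbounded horizon: the exact strong rate of discrete time approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard, Geiss and Gobet proved that the discrete exit time of the Euler scheme converges with order $1/2$ on an unbounded horizon, provided that the exit time has a sufficiently thin exponential tail. Without this condition we bound the error by $\omega(\sqrt h)$, where $h$ is the mesh and $\omega$ is the ${\bf L}_1$-modulus of continuity of the exit time in the starting point. For elliptic diffusions satisfying a bracket condition this bound is exact, and no method based on the same equidistant grid does better. The order can be arbitrarily small, already for a planar Brownian motion in a disc. We also find the sharp tail condition and the sharp exponent when it fails, and show that the exponent $1/2$ cannot be exceeded for any moment of the error.
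\end{abstract}

\noindent{\bf Key words:} Exit time; Euler scheme; Lower error bounds; Moment Lyapunov exponent.

\medskip
\noindent{\bf AMS subject classifications:} 65C30; 60H35; 60J60.

\section{Introduction}

Let $\theta$ be the first exit time of a diffusion $X$ from an open set $\Oc$, and let $\bar\theta$ be the first grid time at which its Euler scheme, with mesh $h$, lies outside $\Oc$. The moments of $|\theta-\bar\theta|$ control multilevel Monte Carlo methods \cite{GB} and the discretization of backward equations with a random horizon \cite{BM,SW}. Three lines of earlier work bear on them.

\smallskip
a. On a bounded horizon the weak order is $1/2$, see \cite{Go,GM}. The strong order $1/2-\eps$ was obtained in \cite{BM}, and the order $1/2$ by Bouchard, Geiss and Gobet \cite{BGG}. Adaptive time steps give higher orders \cite{HR}.

\smallskip
b. On an unbounded horizon, the best result we know is \cite[Theorem 3.7]{BGG} (we use the numbering of the arXiv version). Let $L_\mu,L_\sigma$ be the Lipschitz constants of the coefficients and $d$ the dimension. Then $\E|\theta-\bar\theta|^p\le C_p\sqrt h$ for all $p\ge1$, provided that $\P[\theta\ge k]\le\rho e^{-\beta k}$ with
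\begin{equation}\label{eq:old}
\beta>\frac{qd}{q-1}\,(6L_\mu+3qL_\sigma^2)\quad\text{for some }q\ge4 .
\end{equation}
The exponent $1/2$ is optimal for $p=1$. The optimal exponent for $p>1$ is asked for in \cite[Remark 3.8]{BGG} and is listed as unresolved in \cite{SW}.

\smallskip
c. The competition between the exit rate and the growth of perturbations goes back to Freidlin's work on the regularity of degenerate Dirichlet problems \cite{Fr}. Recently, Chen, Ren and Zhang \cite{CRZ} proved that the exit time $\theta^x$ is ${\bf L}_1$-Lipschitz in the starting point $x$ if the horizon is bounded, or if $d=1$ and $X$ is elliptic.

\medskip
Condition \eqref{eq:old} fails for a given elliptic diffusion as soon as the domain is large, and one would like to remove it. We show that this is impossible and determine what replaces the rate $\sqrt h$. The relevant quantity is
\begin{equation}\label{eq:omega}
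\omega(\eps):=\sup_{|x-y|\le\eps}\Gamma(x,y),\qquad \Gamma(x,y):=\E|\theta^x-\theta^y| .
\end{equation}
\begin{enumerate}
\item Without any condition on $\beta$, one has $\E|\theta-\bar\theta|^p\le C_p\,\omega(\sqrt h)$ (Theorem \ref{thm:omega}). For elliptic diffusions with a bracket condition the reverse inequality holds, even for every approximation based on the Brownian increments over an equidistant grid (Theorem \ref{thm:exact}). Under an irreducibility condition, the order is then given by the zero of a moment Lyapunov exponent (Theorem \ref{thm:lyap}).
\item For elliptic diffusions on a bounded interval the order is always $1/2$ (Corollary \ref{cor:one}). In the plane it can be arbitrarily small, even if $X$ is a Brownian motion and $\Oc$ is a disc (Theorem \ref{thm:disc}).
\item Condition \eqref{eq:old}, which forces $\beta>d(6L_\mu+16L_\sigma^2)$, can be replaced by $\beta>\beta^*$ with an explicit $\beta^*\le2L_\mu+L_\sigma^2$. For $\beta<\beta^*$ we obtain an explicit smaller exponent (Theorem \ref{thm:explicit}). The threshold and the exponent are sharp for all values of the parameters (Theorem \ref{thm:sharp}).
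\item For every $p$, the $p$-th moment of the error is at least $c_p\sqrt h$ (Theorem \ref{thm:half}). The exponent asked for in \cite{BGG} is therefore $1/2$ for all $p\ge1$.
\end{enumerate}
Two points remain open. We do not know whether the logarithm that appears at $\beta=\beta^*$ is needed, and the lower bound $\omega(\sqrt h)$ does not cover commutative noise.

\medskip
Section \ref{sec:upper} contains the assumptions and the upper bounds. The lower bounds are proved in Section \ref{sec:lower}, and the two examples are constructed in Section \ref{sec:examples}. Two arguments of a more standard kind are deferred to the Appendix.

\medskip
Throughout, $W$ is a $d$-dimensional Brownian motion with augmented filtration $(\Fc_t)$. We write $\E_\tau$ for the conditional expectation given $\Fc_\tau$, $\E[Z;A]$ for $\E[Z\1_A]$, and $\|\cdot\|_q$ for the ${\bf L}_q$-norm. Vectors carry the Euclidean norm and matrices the Hilbert--Schmidt norm. The constants $c,C>0$ may change from line to line and never depend on the grid or on $\eps$.

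\section{Upper bounds on an unbounded horizon}\label{sec:upper}

\subsection{Assumptions}

A grid $\pi$ is a sequence $0=t_0<t_1<\cdots\to\infty$ with mesh $h:=\sup_k(t_{k+1}-t_k)\le1$. We put $\phi_t:=\max\{s\in\pi:s\le t\}$. For $x\in\R^d$, the diffusion and its Euler scheme start at $x$ and solve
$$
dX^x_t=\mu(X^x_t)dt+\sigma(X^x_t)dW_t,\qquad d\bar X^x_t=\mu(\bar X^x_{\phi_t})dt+\sigma(\bar X^x_{\phi_t})dW_t .
$$
Given a finite stopping time $\tau$, let
$$
\theta^x(\tau):=\inf\{t\ge\tau:X^x_t\notin\Oc\},\qquad \bar\theta^x(\tau):=\inf\{t\ge\tau:t\in\pi,\ \bar X^x_t\notin\Oc\},
$$
and $\theta^x:=\theta^x(0)$, $\bar\theta^x:=\bar\theta^x(0)$. We fix $x_0\in\Oc$ and drop the superscript when $x=x_0$. The next three assumptions are in force in the whole paper.

\ass{C}{Coefficients} The maps $\mu:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are Lipschitz with constants at most $L_\mu\ge0$ and $L_\sigma>0$, and $|\mu|+|\sigma|\le L$.

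\ass{D}{Domain} We have $\bar\Oc\ne\R^d$, and there is a $\delta\in C^2_b(\R^d)$ which is positive on $\Oc$, zero on $\partial\Oc$ and negative elsewhere. Moreover $|D\delta|\le1$, and $|D\delta\,\sigma|\ge2/L$ on $\{|\delta|\le r\}$ for some $r>0$.

\ass{L}{Mean exit time} $\sup_x\E\theta^x\le L$.

\medskip
The first two are Assumptions 3.4 and 3.6 of \cite{BGG}. The third holds, for instance, for a uniformly elliptic diffusion in a bounded domain. We rely on the following estimates from \cite{BGG}.

\begin{proposition}\label{prop:BGG}
There is an $h_0\in(0,1/2]$ such that the following holds for all $x\in\Oc$, $h\le h_0$, finite stopping times $\tau$ and $p\ge1$.
\begin{enumerate}[{\rm(a)}]
\item $\E_\tau[\theta^x(\tau)-\tau]\le C\delta(X^x_\tau)^+$ and $\E_\tau[\bar\theta^x(\tau)-\tau]\le C(|\delta(\bar X^x_\tau)|+\sqrt h)$.
\item $\E_\tau[(\theta^x(\tau)-\tau)^p]\le C_p\E_\tau[\theta^x(\tau)-\tau]$, and likewise for $\bar\theta^x(\tau)$.
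\item $\P[\theta^x\ge t]\le Ce^{-ct}$ for $t\ge0$.
\end{enumerate}
\end{proposition}

These are Theorems 2.3 and 2.4 and Lemma 2.8 of \cite{BGG}, combined with Lemmas A.1 and A.3 there; non-integer $p$ follow from $t^p\le t+t^{\lceil p\rceil}$. They are proved under (C), (D) and the hypothesis
\begin{equation}\label{eq:condL}
\E_\tau[\theta^x(\tau)-\tau]+\E_\tau[\bar\theta^x(\tau)-\tau]\le C\quad\text{for all finite stopping times }\tau .
\end{equation}
We show in Section \ref{app:L} that \eqref{eq:condL} follows from (L) for small $h$, so that nothing has to be assumed about the scheme.

\subsection{Main upper bounds}

\begin{theorem}\label{thm:omega}
For every $p\ge1$ there is a $C_p$ such that
$$
\sup_{x\in\Oc}\E|\theta^x-\bar\theta^x|^p\le C_p\,\omega(\sqrt h)\quad\text{for all grids with }h\le h_0 .
$$
\end{theorem}

\begin{corollary}\label{cor:one}
If $d=1$, $\Oc$ is a bounded interval and $\sigma$ has no zero in $\bar\Oc$, then $\E|\theta-\bar\theta|^p\le C_p\sqrt h$ for all $p\ge1$ and $h\le h_0$.
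\end{corollary}

The next bound involves only the constants that appear in \eqref{eq:old}. For $\beta>0$, let
$$
g:=\min_{q\ge2}\Big[L_\mu+\frac{q-1}2L_\sigma^2+\frac\beta q\Big]
=\begin{cases}L_\mu+\frac12L_\sigma^2+\frac12\beta&\text{if }\beta\le2L_\sigma^2,\\[2pt]
L_\mu-\frac12L_\sigma^2+L_\sigma\sqrt{2\beta}&\text{if }\beta\ge2L_\sigma^2.\end{cases}
$$
The difference $\beta-g$ is strictly increasing in $\beta$ and vanishes at
$$
\beta^*:=\begin{cases}2L_\mu+L_\sigma^2&\text{if }2L_\mu\le L_\sigma^2,\\[2pt]
\big(\sqrt{L_\mu}+L_\sigma/\sqrt2\big)^2&\text{if }2L_\mu\ge L_\sigma^2.\end{cases}
$$

\begin{theorem}\label{thm:explicit}
Let $\upsilon$ be a stopping time with values in $[0,\infty]$, and let $\rho,\beta>0$ satisfy $\P[\theta\wedge\upsilon\ge k]\le\rho e^{-\beta k}$ for all $k\in\N$. Then, for $p\ge1$ and $h\le h_0$,
$$
\E|\theta\wedge\upsilon-\bar\theta\wedge\upsilon|^p+\E|X_{\theta\wedge\upsilon}-\bar X_{\bar\theta\wedge\upsilon}|^2\le C_p\,{\cal R}(h),
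$$
where
$$
{\cal R}(h):=\begin{cases}\sqrt h&\text{if }\beta>\beta^*,\\ \sqrt h\,\log(1/h)&\text{if }\beta=\beta^*,\\ h^{\beta/(2g)}&\text{if }\beta<\beta^*.\end{cases}
$$
\end{theorem}

\begin{remark}
By Proposition \ref{prop:BGG}(c), the tail bound always holds for some $\beta>0$. The proof uses Proposition \ref{prop:BGG} only for the given $x_0$ and $\pi$. It is therefore also valid if (L) is replaced by \eqref{eq:condL} for these data, as in \cite{BGG}. Thus Theorem \ref{thm:explicit} contains both assertions of \cite[Theorem 3.7]{BGG}.
\end{remark}

\subsection{A-priori estimates}

We first bound the growth of the distance between two paths, with no loss in the exponent.

\begin{lemma}\label{lem:growth}
Let $q\ge2$ and $\lambda_q:=qL_\mu+\frac12q(q-1)L_\sigma^2$. For all $x,y$ and all finite stopping times $\tau$,
$$
\E\big[e^{-\lambda_q\tau}|X^x_\tau-\bar X^y_\tau|^q\big]\le C(|x-y|+\sqrt h)^q .
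$$
The same holds with $X^y$ in place of $\bar X^y$ and $h=0$.
\end{lemma}

\begin{proof}
Put $\Delta:=X^x-\bar X^y$ and $\xi_t:=|\bar X^y_t-\bar X^y_{\phi_t}|$, so that $\|\xi_t\|_q\le C\sqrt h$. The Hessian of $|z|^q$ has operator norm $q(q-1)|z|^{q-2}$. Hence the drift of $|\Delta|^q$ is at most
$$
qL_\mu|\Delta|^{q-1}(|\Delta|+\xi)+\tfrac{q(q-1)}2L_\sigma^2|\Delta|^{q-2}(|\Delta|+\xi)^2
\le\lambda_q|\Delta|^q+C(|\Delta|^{q-1}\xi+|\Delta|^{q-2}\xi^2).
$$
Fix $T$, and let $m^q<\infty$ be the supremum of $\E[e^{-\lambda_q\tau}|\Delta_\tau|^q]$ over the stopping times $\tau\le T$. Then $\|\Delta_s\|_q\le me^{\lambda_qs/q}$ for $s\le T$. It\^o's formula and H\"older's inequality give
$$
m^q\le|x-y|^q+C\int_0^\infty\big(m^{q-1}\sqrt h\,e^{-\lambda_qs/q}+m^{q-2}h\,e^{-2\lambda_qs/q}\big)ds .
$$
As $\lambda_q>0$, it follows that $m\le C(|x-y|+\sqrt h)$ with $C$ independent of $T$. Fatou's lemma concludes. For $X^y$, take $\xi=0$.
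\end{proof}

The next reduction is taken from the proof of \cite[Theorem 3.1]{BGG}.

\begin{lemma}\label{lem:red}
Let $x\in\Oc$ and $h\le h_0$. Put $\tau:=\theta^x\wedge\upsilon$, $\bar\tau:=\bar\theta^x\wedge\upsilon$, $\vartheta:=\tau\wedge\bar\tau$ and $\Delta:=X^x-\bar X^x$. For $p\ge1$,
$$
\E_\vartheta|\tau-\bar\tau|^p\le C_p\big(|\Delta_\vartheta|\wedge1+\sqrt h\big),\qquad \E|\theta^x-\bar\theta^x|^p\le C_p\E|\theta^x-\bar\theta^x| .
$$
\end{lemma}

\begin{proof}
On $\{\tau<\bar\tau\}$ we have $\delta(X^x_\vartheta)=0$ and $\bar\tau-\tau\le\bar\theta^x(\vartheta)-\vartheta$. On $\{\bar\tau<\tau\}$ we have $\delta(\bar X^x_\vartheta)\le0$ and $\tau-\bar\tau\le\theta^x(\vartheta)-\vartheta$. The two bounds on the times are equalities if $\upsilon=\infty$. Apply Proposition \ref{prop:BGG}(a), (b) and use that $\delta$ is bounded and Lipschitz.
\end{proof}

The function $\Gamma$ in \eqref{eq:omega} is a bounded pseudo-metric on $\R^d$. By the strong Markov property,
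\begin{equation}\label{eq:markov}
\Gamma(x,y)=\E\,\Gamma(X^x_\tau,X^y_\tau)\quad\text{for all stopping times }\tau\le\theta^x\wedge\theta^y .
\end{equation}

\begin{lemma}\label{lem:Gamma}
There are constants $\lambda,\kappa,s_0>0$ with the following properties.
\begin{enumerate}[{\rm(a)}]
\item $\Gamma(x,y)\le C|x-y|$ if $x\notin\Oc$ or $y\notin\Oc$. For all $x,y$ and $T\ge0$,
$$
0\le\Gamma(x,y)-\E[\Gamma(X^x_T,X^y_T);\theta^x\wedge\theta^y>T]\le Ce^{\lambda T}|x-y| .
$$
\item For $\eps\in(0,1]$ and $s>0$,
$$
\omega(s\eps)\le(1+s)\omega(\eps),\qquad\omega(\eps)\ge c\eps,\qquad\omega(s\eps)\le C(s^\kappa+s)\omega(\eps).
$$
\item $\P[\theta^x\ge s_0]\ge c\,\delta(x)^+$ and $\P[|\theta^x-\theta^y|\ge s_0]\ge c\,\Gamma(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\notin\Oc$, then $\Gamma(x,y)=\E\theta^y\le C\delta(y)^+\le C|x-y|$. The second claim follows from this, from \eqref{eq:markov} with $\tau=\theta^x\wedge\theta^y\wedge T$, and from Lemma \ref{lem:growth}, with $\lambda:=\lambda_2/2$.

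(b) The first inequality is the triangle inequality along a segment. Applied to one pair $x\in\Oc$, $y\notin\Oc$, it gives the second. For the third we may assume $s\le1$. If $|x-y|\le s\eps$, then (a), Lemma \ref{lem:growth} and Proposition \ref{prop:BGG}(c) give
$$
\Gamma(x,y)\le Ce^{\lambda T}s\eps+\omega(\eps)\,\E\big[1+\eps^{-1}|X^x_T-X^y_T|;\theta^x>T\big]\le C\omega(\eps)(se^{\lambda T}+e^{-cT}).
$$
Choose $T$ with $e^{\lambda T}=s^{-1/2}$.

(c) By (D), for large $K$ the process $e^{K\delta(X^x)}$ has a non-negative drift while $|\delta(X^x)|\le r$. If $0<\delta(x)<r$, optional stopping shows that $\delta(X^x)$ reaches $r$ before $0$ with probability at least $K\delta(x)/(e^{Kr}-1)$. From a point with $\delta\ge r$, the diffusion stays in $\Oc$ during a small fixed time $s_0$ with probability at least $1/2$. This proves the first claim, and hence $\P[\theta^z\ge s_0]\ge c\,\E\theta^z$ for all $z$. The second claim follows by conditioning at $\theta^x\wedge\theta^y$.
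\end{proof}

We shall also use the expansion
\begin{equation}\label{eq:local}
\E\sup_{t\le s}\big|\delta(X^x_t)-\delta(x)-(D\delta\,\sigma)(x)W_t\big|^2\le Cs^2,\qquad x\in\R^d,\ s\le2 .
\end{equation}
It follows from It\^o's formula and Doob's inequality, since $D\delta\,\sigma$ is Lipschitz.

\subsection{Proof of Theorem \ref{thm:omega} and Corollary \ref{cor:one}}

By Lemma \ref{lem:red} it suffices to treat $p=1$. As in the classical error analysis for ordinary differential equations, we replace the diffusion by the scheme on one time block after another. Fix $x\in\Oc$ and drop it from the notation. For $T\in\pi$ let $\theta^{[T]}:=\bar\theta$ on $\{\bar\theta\le T\}$. On $\{\bar\theta>T\}$, let $\theta^{[T]}$ be the exit time of the exact solution started from $\bar X_T$ at time $T$.

\smallskip
1. We claim that, uniformly in $x$ and $\pi$,
\begin{equation}\label{eq:block}
\E|\theta-\theta^{[T]}|\le C\omega(\sqrt h)\quad\text{for }T\in\pi\cap[1,2].
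\end{equation}
Put $\vartheta:=\theta\wedge\bar\theta$ and $\Delta:=X-\bar X$. On $\{\vartheta>T\}$,
$$
\E_T|\theta-\theta^{[T]}|=\Gamma(X_T,\bar X_T)\le(1+|\Delta_T|/\sqrt h)\,\omega(\sqrt h),
$$
and $\E|\Delta_T|\le C\sqrt h$. On $\{\vartheta\le T\}$,
$$
|\theta-\theta^{[T]}|\le|\theta-\bar\theta|+\1_{\{\theta\le T<\bar\theta\}}(\theta^{[T]}-T).
$$
The process $\delta(\bar X)$ has bounded coefficients and $\delta(\bar X_{\bar\theta})\le0$. Hence $\delta(\bar X_T)\le C\E_T[\bar\theta-T]$ on $\{\bar\theta>T\}$, by optional stopping. With Proposition \ref{prop:BGG}(a) we get, on $\{\theta\le T<\bar\theta\}$,
$$
\E_T[\theta^{[T]}-T]\le C\delta(\bar X_T)\le C\E_T|\theta-\bar\theta| .
$$
Lemmas \ref{lem:red} and \ref{lem:growth} now give
$$
\E[|\theta-\theta^{[T]}|;\vartheta\le T]\le C\E[|\theta-\bar\theta|;\vartheta\le T]\le C(\E|\Delta_{\vartheta\wedge T}|+\sqrt h)\le C\sqrt h .
$$
Since $\sqrt h\le C\omega(\sqrt h)$, this proves \eqref{eq:block}.

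\smallskip
2. Let $T_0:=0$, and let $T_{k+1}$ be the first grid point in $[T_k+1,\infty)$. The times $\theta^{[T_k]}$ and $\theta^{[T_{k+1}]}$ agree on $\{\bar\theta\le T_k\}$. On the complement we apply \eqref{eq:block} to the starting point $\bar X_{T_k}$ and the shifted grid. As $\theta^{[0]}=\theta$ and $\theta^{[T_k]}\to\bar\theta$, we obtain
$$
\E|\theta-\bar\theta|\le C\omega(\sqrt h)\sum_{k\ge0}\P[\bar\theta>T_k]\le C\omega(\sqrt h)(1+\E\bar\theta).
$$
The last expectation is bounded by \eqref{eq:condL}, which proves the theorem.

\smallskip
3. For the corollary we need $\omega(\eps)\le C\eps$. This is due to \cite{CRZ}, and we recall the argument. Let $S$ be a scale function, which is bi-Lipschitz on $\bar\Oc$. For $x,y\in\Oc$, the process $S(X^y)-S(X^x)$ stopped at $\tau:=\theta^x\wedge\theta^y$ is a bounded martingale of constant sign. Hence $\E|X^y_\tau-X^x_\tau|\le C|x-y|$. Conclude by \eqref{eq:markov} and Lemma \ref{lem:Gamma}(a). \qed

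\subsection{Proof of Theorem \ref{thm:explicit}}

We use the notation of Lemma \ref{lem:red}. Let $q$ be the minimizer in the definition of $g$, so that $g=(\lambda_q+\beta)/q$. Let $\zeta\le\theta\wedge\upsilon$ be a stopping time. H\"older's inequality and Lemma \ref{lem:growth} give
$$
\E[|\Delta_\zeta|;k\le\zeta<k+1]\le C\sqrt h\,e^{\lambda_qk/q}\,\P[\zeta\ge k]^{1-1/q}\le C\sqrt h\,e^{(g-\beta)k}.
$$
Unlike in \cite[Lemma 3.2]{BGG}, we sum only up to $K:=\lceil(2g)^{-1}\log(1/h)\rceil$:
\begin{equation}\label{eq:trunc}
\E[|\Delta_\zeta|\wedge1]\le C\sqrt h\sum_{k<K}e^{(g-\beta)k}+\rho e^{-\beta K}\le C{\cal R}(h).
\end{equation}
The choice $\zeta=\vartheta$ and Lemma \ref{lem:red} give the bound on the exit times.

The coefficients are bounded, so $|X_\tau-X_\vartheta|$ and $|\bar X_{\bar\tau}-\bar X_\vartheta|$ have second moments at most $C\E[|\tau-\bar\tau|+|\tau-\bar\tau|^2]\le C{\cal R}(h)$. It remains to bound $\E|\Delta_\vartheta|^2$. Let $\zeta:=\vartheta\wedge\inf\{t:|\Delta_t|\ge1\}$. On $\{\zeta=\vartheta\}$ we have $|\Delta_\vartheta|^2\le|\Delta_\zeta|\le1$. On $\{\zeta<\vartheta\}$ we have $|\Delta_\zeta|=1$, and $\E_\zeta|\Delta_\vartheta|^2\le C$ because $\vartheta-\zeta\le\theta(\zeta)-\zeta$. Hence $\E|\Delta_\vartheta|^2\le C\E[|\Delta_\zeta|\wedge1]$, and \eqref{eq:trunc} applies. \qed

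\section{Lower bounds and the exact order}\label{sec:lower}

\subsection{Assumptions and results}

From now on the grid is $\pi_n:=\{k/n:k\in\N\}$ and $h=1/n$. An \emph{approximation} is any real random variable $\hat\theta$ which is measurable with respect to $(W_t)_{t\in\pi_n}$. The time $\bar\theta$ is an example. The first lower bound needs no further assumption; $s_0$ is the constant of Lemma \ref{lem:Gamma}.

\begin{theorem}\label{thm:half}
There is a $c>0$ such that, for all large $n$ and all approximations $\hat\theta$,
$$
\P[|\theta-\hat\theta|\ge s_0/2]\ge c\sqrt h .
$$
In particular $\E|\theta-\hat\theta|^p\ge c_p\sqrt h$ for every $p>0$.
\end{theorem}

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, and let $[U,V]:=DV\,U-DU\,V$.

\ass{E}{Ellipticity} The set $\Oc$ is bounded and connected, $\mu,\sigma\in C_b^\infty$, and $\sigma\sigma^\top$ is uniformly positive definite.

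\ass{B}{Brackets} The fields $[\sigma_j,\sigma_l]$, $[\sigma_i,[\sigma_j,\sigma_l]],\dots$ span $\R^d$ at some point $x^*\in\Oc$.

\begin{theorem}\label{thm:exact}
Under {\rm(E)} and {\rm(B)}, Theorem \ref{thm:half} holds with $\omega(\sqrt h)$ in place of $\sqrt h$. Hence, for $p\ge1$ and all large $n$,
$$
c_p\,\omega(\sqrt h)\le\inf_{\hat\theta}\E|\theta-\hat\theta|^p\le\E|\theta-\bar\theta|^p\le C_p\,\omega(\sqrt h).
$$
\end{theorem}

In this setting the Euler scheme is thus optimal up to a constant, and its error is $O(\sqrt h)$ if and only if $x\mapsto\theta^x$ is Lipschitz in ${\bf L}_1$.

We next identify the exponent of $\omega$. If $\mu,\sigma\in C^2_b$, the Jacobian $J^x_t$ of $x\mapsto X^x_t$ and its inverse have moments of all orders, bounded uniformly in $x$ and locally uniformly in $t$. Moreover
\begin{equation}\label{eq:jac}
\|X^y_T-X^x_T-J^x_T(y-x)\|_2\le C_T|x-y|^2,
\end{equation}
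see \cite{Ku}. For $\gamma\in[0,1]$ and integers $T\ge1$, let
$$
a_T(\gamma):=\sup_{x\in\Oc,\,|v|=1}\E[|J^x_Tv|^\gamma;\theta^x>T].
$$
This sequence is submultiplicative, so we may define
$$
\Lambda(\gamma):=\lim_T\tfrac1T\log a_T(\gamma)=\inf_T\tfrac1T\log a_T(\gamma),\qquad
\gamma^*:=\sup\{\gamma\in[0,1]:\Lambda(\gamma)<0\}.
$$
The function $\Lambda$ is a killed version of the moment Lyapunov exponent, whose role for the two-point motion is known from \cite{BS}. It is convex and $\Lambda(0)<0$.

\ass{I}{Irreducibility} For each compact $K\subset\Oc$ and each $M\ge1$ there is a $c>0$ such that, for $x\in K$ and $|v|=1$, the measure $\P[(X^x_1,J^x_1v)\in\cdot\,,\theta^x>1]$ dominates $c$ times the Lebesgue measure on $K\times\{1/M\le|w|\le M\}$.

\medskip
Under (E), and for $d\ge2$, a sufficient condition is H\"ormander's rank condition for the fields $(\sigma_j(x),D\sigma_j(x)v)$ at every point of $\Oc\times(\R^d\setminus\{0\})$. The killed process then has a continuous positive density, by hypoellipticity and the maximum principle of \cite{Bo}.

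\begin{theorem}\label{thm:lyap}
\begin{enumerate}[{\rm(a)}]
\item If $\mu,\sigma\in C^2_b$, $\gamma\in(0,1]$ and $\Lambda(\gamma)<0$, then $\omega(\eps)\le C\eps^\gamma$.
\item Under {\rm(E)} and {\rm(I)}, $\omega(\eps)\ge c_\gamma\eps^\gamma$ for $\eps\le1$ and every $\gamma>\gamma^*$.
\end{enumerate}
Consequently, under {\rm(E)}, {\rm(B)} and {\rm(I)}, for every $p\ge1$,
$$
\lim_{n\to\infty}\frac{\log\E|\theta-\bar\theta|^p}{\log h}=\frac{\gamma^*}2 .
$$
\end{theorem}

Theorems \ref{thm:half} and \ref{thm:exact} are proved by coupling two noises, a method developed in \cite{MGY}. Let $\tilde W$ be a Brownian motion that agrees with $W$ on $\pi_n$. Let $\tilde X$ be the solution driven by $\tilde W$ and started at $x_0$, and let $\tilde\theta$ be its exit time. Then $(\theta,\hat\theta)$ and $(\tilde\theta,\hat\theta)$ have the same law, so that
\begin{equation}\label{eq:coupling}
2\,\P[|\theta-\hat\theta|\ge s_0/2]\ge\P[|\theta-\tilde\theta|\ge s_0].
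\end{equation}

\subsection{Proof of Theorem \ref{thm:half}}

We resample a single Brownian bridge, at a time when $X$ is close to the boundary.

\smallskip
1. For $K\ge8$ let $\zeta:=\inf\{t:\delta(X_t)\le K\sqrt h\}$, and let $\tau$ be the first grid point in $[\zeta,\infty)$. We take $n$ so large that $K\sqrt h<\delta(x_0)$ and $2K\sqrt h\le r$. By Doob's inequality we can fix $K$, independently of $n$, such that
$$
H:=\Big\{\sup_{\zeta\le t\le\tau}|\delta(X_t)-K\sqrt h|\le\tfrac12K\sqrt h\Big\}\in\Fc_\tau
$$
has probability at least $1/2$. On $H$ we have $\theta>\tau$, and $a:=(D\delta\,\sigma)(X_\tau)$ satisfies $2/L\le|a|\le L$.

\smallskip
2. Let $B_t:=(W_{\tau+th}-W_\tau)/\sqrt h$ for $t\in[0,1]$. On an extension of the probability space, let $\tilde B$ have the same endpoint as $B$ and an independent bridge. Define $\tilde W$ by replacing $B$ with $\tilde B$ on $[\tau,\tau+h]$ and keeping $W$ elsewhere. By the strong Markov property $\tilde W$ is a Brownian motion, and it agrees with $W$ on $\pi_n$.

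On $H$, the conditional probability given $\Fc_\tau$ of
$$
\Big\{\min_{t\le1}aB_t/|a|\le-KL,\quad\min_{t\le1}a\tilde B_t/|a|\ge-K/(4L)\Big\}
$$
is a positive constant. By \eqref{eq:local}, outside an event of probability $O(h)$, the increments of $\delta(X)$ and $\delta(\tilde X)$ on $[\tau,\tau+h]$ differ from $\sqrt h\,aB$ and $\sqrt h\,a\tilde B$ by at most $\sqrt h$. So, with probability at least $c$, the event $H$ occurs and
$$
\min_{[\tau,\tau+h]}\delta(X)\le(\tfrac32K-2K+1)\sqrt h<0,\qquad
\min_{[\tau,\tau+h]}\delta(\tilde X)\ge(\tfrac12K-\tfrac14K-1)\sqrt h\ge\sqrt h .
$$
In that case $\theta\le\tau+h<\tilde\theta$. By Lemma \ref{lem:Gamma}(c), the event $\tilde\theta\ge\tau+h+s_0$ then has conditional probability at least $c\sqrt h$. Conclude by \eqref{eq:coupling}. \qed

\subsection{The distance of exit times at small scales}

In this subsection we assume (E). Then $X^x_T$ has a density which, for fixed $T>0$, is bounded uniformly in $x$. The transition density $p_t(x,y)$ of the process killed at $\partial\Oc$ is positive on $\Oc\times\Oc$, see \cite{Fri}. For $\eps\in(0,1]$ put
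$$
F_\eps(x,v):=\frac{\Gamma(x,x+\eps v)}{\omega(\eps)},\qquad Q_TF(x,v):=\E[F(X^x_T,J^x_Tv);\theta^x>T].
$$
By Lemma \ref{lem:Gamma}(b) and the triangle inequality,
\begin{equation}\label{eq:equi}
0\le F_\eps(x,v)\le1+|v|,\qquad|F_\eps(x,v)-F_\eps(x,w)|\le\varpi(|v-w|),
\end{equation}
where $\varpi(s):=C(s^\kappa+s)$. The first lemma says that $F_\eps$ is almost invariant under the linearized flow.

\begin{lemma}\label{lem:harm}
Fix $T,M\ge1$. As $\eps\to0$, uniformly in $x\in\Oc$ and $|v|\le M$,
$$
-o(1)\le F_\eps(x,v)-Q_TF_\eps(x,v)\le C\frac{\eps}{\omega(\eps)}+o(1).
$$
\end{lemma}

\begin{proof}
Let $y:=x+\eps v$ and $V:=(X^y_T-X^x_T)/\eps$. By Lemma \ref{lem:Gamma}(a),
$$
0\le F_\eps(x,v)-\E[F_\eps(X^x_T,V);\theta^x\wedge\theta^y>T]\le C\eps/\omega(\eps).
$$
Replacing $V$ by $J^x_Tv$ costs $o(1)$, by \eqref{eq:jac} and \eqref{eq:equi}. For $s>0$, the bound on the density gives
$$
\P[\theta^y\le T<\theta^x]\le\P[T<\theta^x\le T+s]+\frac{\omega(M\eps)}s\le C\int_\Oc\P[\theta^z\le s]\,dz+\frac{\omega(M\eps)}s .
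$$
Letting $\eps\to0$ and then $s\to0$, we see that the left-hand side is $o(1)$. Since $F_\eps(X^x_T,J^x_Tv)$ is bounded in ${\bf L}_2$, we may drop the condition $\theta^y>T$ at a cost $o(1)$.
\end{proof}

The second lemma shows that the supremum defining $\omega$ is comparable to an average.

\begin{lemma}\label{lem:aver}
There are a compact set $K_0\subset\Oc$ and constants $M_0,c>0$ such that, for all small $\eps$,
$$
\int_{K_0}\int_{1/M_0\le|v|\le M_0}F_\eps(y,v)\,dv\,dy\ge c .
$$
\end{lemma}

\begin{proof}
Otherwise $F_\eps\to0$ in ${\bf L}_1^{\rm loc}(\Oc\times(\R^d\setminus\{0\}))$ along some sequence $\eps\to0$, to which we restrict. By the first bound in \eqref{eq:equi}, the convergence holds in ${\bf L}_1(\Oc\times\{|v|\le M\})$ for each $M$. By the second, for $s\in(0,1]$,
$$
\sup_{|v|\le M}F_\eps(y,v)\le\varpi(s)+Cs^{-d}\int_{|w|\le M+1}F_\eps(y,w)\,dw .
$$
Hence $\int_\Oc\sup_{|v|\le M}F_\eps(y,v)\,dy\to0$. For $x\in\Oc$ and $|v|\le1$,
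$$
Q_1F_\eps(x,v)\le C\int_\Oc\sup_{|w|\le M}F_\eps(y,w)\,dy+\E[1+|J^x_1v|;|J^x_1v|>M],
$$
so that $Q_1F_\eps\to0$ uniformly in these variables.

The function $u(y):=\E\theta^y$ is $C^1$ and non-constant in $\Oc$, and $\Gamma(y,y+\eps v)\ge|u(y+\eps v)-u(y)|$. By Fatou's lemma,
$$
\liminf\frac{\omega(\eps)}\eps\int_\Oc\int_{|v|\le1}F_\eps\,dv\,dy\ge\int_\Oc\int_{|v|\le1}|Du(y)v|\,dv\,dy>0 .
$$
Thus $\eps/\omega(\eps)\to0$, and Lemma \ref{lem:harm} gives $\sup_{x\in\Oc,|v|\le1}F_\eps(x,v)\to0$. But this supremum equals $1$ by the definition of $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

We now reverse time on each step of $[0,1]$. Let $\tilde W_t:=W_t$ for $t\ge1$, and
$$
\tilde W_t:=W_{t_k}+W_{t_{k+1}}-W_{t_k+t_{k+1}-t}\quad\text{for }t\in[t_k,t_{k+1}],\ k<n .
$$
This is a Brownian motion that agrees with $W$ on $\pi_n$ and has the opposite L\'evy areas on these steps. The obstruction caused by L\'evy areas was found in \cite{CC}, and a reversal of this kind underlies the antithetic estimator of \cite{GS}. The following lemma is proved in Section \ref{app:clt}.

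\begin{lemma}\label{lem:clt}
Assume {\rm(E)} and {\rm(B)}. Then $\sup_{t\le1}|\tilde X_t-X_t|\to0$ in probability, and $U_n:=(\tilde X_1-X_1)/\sqrt h$ converges stably to a vector $U$ which is centered Gaussian given $W$. There is an open set $\emptyset\ne{\cal N}\subset\Oc$ such that the conditional covariance of $U$ is a.s.\ invertible on $\{X_{1/2}\in{\cal N}\}$.
\end{lemma}

Put $\eps:=\sqrt h$. Suppose that the theorem fails. Then, along a subsequence, there are approximations with $\P[|\theta-\hat\theta|\ge s_0/2]=o(\omega(\eps))$. By Theorem \ref{thm:half}, $\eps/\omega(\eps)\to0$ along it. After time $1$, the processes $X$ and $\tilde X$ are driven by the same increments. Hence \eqref{eq:coupling} and Lemma \ref{lem:Gamma}(c) give
\begin{equation}\label{eq:contra}
\E[F_\eps(X_1,U_n);\theta\wedge\tilde\theta>1]\to0 .
\end{equation}

1. We extract a pointwise limit of $F_\eps$. Along a further subsequence, $F_\eps(\cdot,v)$ converges weakly-$*$ in ${\bf L}_\infty(\Oc)$ for every $v\in\mathbb Q^d$. Fix $x\in\Oc$, $v\in\R^d$ and $\eta>0$. Choose a simple random variable $V=\sum_iv_i\1_{A_i}$, with $v_i\in\mathbb Q^d$ and $(A_i)$ a partition, such that $\E\,\varpi(|J^x_1v-V|)\le\eta$. The measures $\P[X^x_1\in\cdot\,,A_i,\theta^x>1]$ have densities in ${\bf L}_1(\Oc)$. Therefore $Q_1F_\eps(x,v)$ is within $\eta$ of a convergent sequence. As $\eta$ is arbitrary, it converges.

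By Lemma \ref{lem:harm}, $F_\eps(x,v)$ converges too, to a limit $F(x,v)$. This limit satisfies \eqref{eq:equi}, and for each $x$ the convergence is locally uniform in $v$.

\smallskip
2. On $\{\theta>1\}$, the path $(X_t)_{t\le1}$ stays in a compact subset of $\Oc$. Lemma \ref{lem:clt} thus gives $\P[\tilde\theta\le1<\theta]\to0$. Since $(U_n)$ is tight, \eqref{eq:contra} and Step 1 imply
$$
\E[F(X_1,U_n)\wedge1;\theta>1]\to0 .
$$
The integrand is bounded, $\Fc_1$-measurable for a fixed second argument, and uniformly continuous in that argument. Stable convergence therefore yields $\E[F(X_1,U)\wedge1;\theta>1]=0$.

On the event $A:=\{\theta>1,\,X_{1/2}\in{\cal N}\}$, the conditional law of $U$ has full support. Hence $F(X_1,\cdot)\equiv0$ a.s.\ on $A$. The law of $X_1$ on $A$ has the density $\int_{\cal N}p_{1/2}(x_0,z)p_{1/2}(z,y)\,dz$, which is positive on $\Oc$. So $F(y,\cdot)\equiv0$ for almost every $y\in\Oc$. By dominated convergence this contradicts Lemma \ref{lem:aver}.

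The upper bound in the theorem is Theorem \ref{thm:omega}. \qed

\subsection{Proof of Theorem \ref{thm:lyap}}

(a) Choose $T$ with $a_T(\gamma)\le1/4$ and $a_T(0)\le1/2$. By \eqref{eq:jac} there is an $\eta\in(0,1]$ such that
$$
\E[|X^x_T-X^y_T|^\gamma;\theta^x>T]\le\tfrac12|x-y|^\gamma\quad\text{for }x\in\Oc,\ |x-y|\le\eta .
$$
For $s>0$ let $m_s:=\sup_{x,y}\Gamma(x,y)/(|x-y|^\gamma+s)<\infty$. For the pairs just considered, Lemma \ref{lem:Gamma}(a) gives
$$
\Gamma(x,y)\le C|x-y|^\gamma+\tfrac12m_s(|x-y|^\gamma+s).
$$
All other pairs satisfy $\Gamma(x,y)\le C|x-y|^\gamma$. Hence $m_s\le2C$, and we let $s\to0$.

\smallskip
(b) Since $\omega(\eps)\ge c\eps$, we may assume $\gamma^*<\gamma\le1$.

1. Take $\gamma'\in(\gamma^*,\gamma)$. Then $1\le a_T(\gamma')\le a_T(\gamma)^{\gamma'/\gamma}a_T(0)^{1-\gamma'/\gamma}$, so $a_T(\gamma)\to\infty$. By the Cauchy--Schwarz inequality and the bound on the density, there is a compact $K$ with $K_0\subset K\subset\Oc$ and
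$$
\E[|J^y_1w|^\gamma;\theta^y>1,X^y_1\notin K]\le\tfrac12\quad\text{for }y\in\Oc,\ |w|=1 .
$$
Define $b_T$ like $a_T(\gamma)$, with the additional restriction $X^x_T\in K$. The Markov property gives $a_{T+1}(\gamma)\le\frac12a_T(\gamma)+b_{T+1}$. Thus $(b_T)$ is unbounded.

2. By (I) and Lemmas \ref{lem:harm} and \ref{lem:aver}, there is a $c_K>0$ such that $F_\eps(x,v)\ge c_K$ for $x\in K$, $|v|=1$ and small $\eps$. In other words,
\begin{equation}\label{eq:alldir}
\Gamma(x,y)\ge c_K\,\omega(|x-y|)\quad\text{for }x\in K\text{ and small }|x-y| .
\end{equation}

3. By Step 1 we can fix $T$, $x\in\Oc$, a unit vector $v$ and $M>2$ such that $S:=|J^x_Tv|$ satisfies
$$
\E[S^\gamma;A]\ge2/c_K,\qquad A:=\{\theta^x>T,\ X^x_T\in K,\ 2\le S\le M\}.
$$
Here we used that $\{S<2\}$ contributes at most $2$. Since $F_\eps(x,v)\le1$, Lemma \ref{lem:harm} gives $Q_TF_\eps(x,v)\le2$ for small $\eps$. Put $f(\eps):=\omega(\eps)/\eps^\gamma$. By \eqref{eq:alldir}, for all $\eps$ below some $\eps_1>0$,
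$$
2\omega(\eps)\ge c_K\E[\omega(\eps S);A]\ge2\eps^\gamma\inf_{[2\eps,M\eps]}f .
$$
Thus $f(\eps)\ge\inf_{[2\eps,M\eps]}f$. Induction over dyadic scales gives $f\ge\inf_{[\eps_1,M\eps_1]}f>0$ on $(0,\eps_1]$, which proves (b).

By convexity, $\Lambda<0$ on $[0,\gamma^*)$. The last assertion follows from (a), (b) and Theorem \ref{thm:exact}. \qed

\section{Application to the tail condition}\label{sec:examples}

We identify $\R^2$ with $\C$. The first result shows that the tail condition cannot be dropped, and the second that Theorem \ref{thm:explicit} gives its sharp form.

\begin{theorem}\label{thm:disc}
Let $\Oc$ be the unit disc and $\mu=0$. For every $\alpha>0$ there is a $\sigma\in C_b^\infty$, with values in the rotations of $\R^2$, such that for every $x_0\in\Oc$ and $p>0$,
$$
\inf_{\hat\theta}\E|\theta-\hat\theta|^p\ge c\,n^{-\alpha}\quad\text{for all large }n .
$$
Both $X$ and $\bar X$ are standard planar Brownian motions.
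\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $L_\mu\ge0$, $L_\sigma>0$, $0<\beta<\beta^*$ and $\alpha>\beta/(2g)$. In dimension $d=6$ there are $\mu,\sigma,\Oc,x_0$ and $\rho$ which satisfy {\rm(C)} with these constants, {\rm(D)}, {\rm(L)} and $\sup_x\P[\theta^x\ge t]\le\rho e^{-\beta t}$ for all $t$, and for which
$$
\P[\theta-\bar\theta\ge1]\ge c\,n^{-\alpha}\quad\text{for all large }n .
$$
\end{theorem}

For $\beta\ge\beta^*$, the exponent $1/2$ in Theorem \ref{thm:explicit} is sharp by Theorem \ref{thm:half}.

\subsection{Proof of Theorem \ref{thm:disc}}

For $k,\nu\ge1$ consider
$$
dX_t=e^{i\psi(X_t)}dW_t,\qquad\psi(x):=\frac k\nu(\cos\nu x_1+\cos\nu x_2).
$$
By L\'evy's characterization, $X$ and $\bar X$ are Brownian motions. Assumptions (C), (D), (L) and (E) hold. With $\sigma_1=e^{i\psi}$ and $\sigma_2=ie^{i\psi}$ one finds $[\sigma_1,\sigma_2]=-\nabla\psi$. Since $\nabla\psi(0)=0$ and $D^2\psi(0)=-k\nu I$, we get $[\sigma_j,[\sigma_1,\sigma_2]](0)=k\nu\sigma_j(0)$, so (B) holds. By Theorem \ref{thm:exact}, it suffices to choose $k,\nu$ such that $\omega(\eps)\ge c\eps^{2\alpha}$.

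\smallskip
1. Let $x\ne y$ and $\Delta:=X^y-X^x$. Then $d\Delta=\Delta\,dN$, where
$$
N_t:=\int_0^tm_s\,dX^x_s,\qquad m:=\frac{e^{i(\psi(X^y)-\psi(X^x))}-1}{\Delta},\qquad|m|\le\sqrt2\,k,
$$
with $m:=0$ if $\Delta=0$. As $N$ is a conformal martingale, $\Delta_t=\Delta_0e^{N_t}\neq0$. Write $z:=\Delta/|\Delta|=z^1+iz^2$ and $X^x=X^1+iX^2$. Taylor's formula gives
$$
m=-ik\bar z\,(z^1\sin\nu X^1+z^2\sin\nu X^2)+O\big((k\nu+k^2)|\Delta|\big).
$$
Fix $k$ and let $\nu\to\infty$, with arbitrary starting points such that $0<|x-y|\le\nu^{-2}$. The remainder tends to $0$ uniformly on $[0,1]$, in probability. Up to this remainder, $m$ and $|m|^2-k^2/2$ are finite sums of terms $P(z,\bar z)e^{i\nu\xi\cdot X^x}$, with $P$ a polynomial and $\xi\in\mathbb Z^2\setminus\{0\}$.

Since $X^x$ is a Brownian motion, $\E|\int_s^te^{i\nu\xi\cdot X^x_u}du|^2\le C(t-s)/\nu^2$. Also $\|z_t-z_s\|_2\le Ck\sqrt{t-s}$ uniformly in $\nu$. Approximating $z$ by step processes, we obtain
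$$
\int_0^tm_s\,ds\to0,\qquad\int_0^t|m_s|^2ds\to\frac{k^2t}2\quad\text{in probability, for }t\le1 .
$$
These integrals give the brackets of $N$ with $X^x$ and with itself. By the martingale central limit theorem, $(X^x-x,N)$ converges in law on $[0,1]$ to $(B',kB/\sqrt2)$, where $B,B'$ are independent planar Brownian motions.

\smallskip
2. Let $D_0:=\{|x-\frac12|\le\frac18\}$, and let $G$ be the event
$$
\sup_{t\le1}|X^x_t|<\tfrac78,\quad|X^x_1-\tfrac12|<\tfrac18,\quad\sup_{t\le1}\Re N_t<3k,\quad\Re N_1>k,\quad|\arg\Delta_1|<\tfrac14 .
$$
For the limit process this event has probability at least some $2p_0\in(0,1)$, which does not depend on $k\ge1$, $x\in D_0$ or $\arg\Delta_0$. Indeed, its conditions concern the independent processes $B'$, $\Re B$ and $\Im B$ separately. Those on $\Re B$ do not involve $k$. The density of $k\Im B_1/\sqrt2$, wrapped around the circle, is bounded below uniformly in $k\ge1$.

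The conditions defining $G$ are open. We apply the portmanteau theorem along subsequences on which $x$ and $z_0$ converge. It shows that, for $\nu$ large enough depending on $k$,
$$
\P[G]\ge p_0\quad\text{whenever }x\in D_0\text{ and }0<|x-y|\le\nu^{-2}.
$$
We also require $e^{3k}\nu^{-2}\le1/8$. Then $\theta^x\wedge\theta^y>1$ on $G$.

\smallskip
3. Call a pair of distinct points $(x,y)$ good if $x\in D_0$, $y\in\Oc$ and $|\arg(y-x)|<1/4$. Since $\E\theta^x=(1-|x|^2)/2$, a good pair satisfies
$$
\Gamma(x,y)\ge\tfrac12(|y|^2-|x|^2)\ge x\cdot(y-x)\ge\tfrac14|y-x| .
$$
If also $|y-x|\le\nu^{-2}$, then on $G$ the pair $(X^x_1,X^y_1)$ is good and its distance has grown by a factor of at least $e^k$. Moreover $\Gamma(x,y)\ge\E[\Gamma(X^x_1,X^y_1);G]$ by Lemma \ref{lem:Gamma}(a). By induction on $j\ge0$, every good pair with $|y-x|\ge\nu^{-2}e^{-jk}$ satisfies $\Gamma(x,y)\ge\frac14\nu^{-2}p_0^j$.

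Taking $x=\frac12$, $y=\frac12+\eps$ and $j=\lceil k^{-1}\log(1/\eps)\rceil$ gives $\omega(\eps)\ge c\,\eps^{\log(1/p_0)/k}$ for small $\eps$. It remains to choose $k\ge\log(1/p_0)/(2\alpha)$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

In this example the exact solution stays on an unstable manifold, which the scheme misses by $\sqrt h$. The noise that keeps the process in the domain also amplifies this defect. We may assume $\alpha<1/2$.

\smallskip
1. \emph{The equation.} Let $u:=\sqrt{2\beta}$, $a_0:=\min(L_\sigma,u/2)$ and $b_0:=(L_\sigma^2-a_0^2)^{1/2}$. Then $L_\mu+\frac12(b_0^2-a_0^2)+a_0u=g$. Let $(\ell,a,b)$ be $(L_\mu,a_0,b_0)$ multiplied by a factor smaller than $1$. If this factor is close to $1$ and $R>2$ is large, then
\begin{equation}\label{eq:gprime}
g':=\ell+\tfrac12(b^2-a^2)+au>0\qquad\text{and}\qquad\frac{\beta+2R^{-2}}{2g'}<\alpha .
\end{equation}
Let $\Pi$ be the projection of $\C$ onto the closed unit disc, and $\chi(s):=\min(1,(1-s)^+)$. Let $q_0,q_1:\C\to\C$ be smooth, compactly supported, and equal to $A^2$ and $2A$ for $|A|\le1$. Take independent Brownian motions $B,B'$ in $\R$ and $V$ in $\C$; two components of $W$ are not used. For $\eta\in(0,1)$, let $X=(S,Y,A,Z)\in\R^2\times\C^2$ start at $x_0=0$ and solve
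\begin{align*}
dS&=dt,\qquad dY=-u\,dt+dB,\qquad dA=\eta\chi(S)\,dV,\\
dZ&=\eta^2\chi(S)q_1(A)\,dV+\Pi(D)(\ell\,dt+a\,dB+ib\,dB'),\qquad D:=Z-\eta q_0(A).
\end{align*}
The coefficients are bounded, with Lipschitz constants at most $\ell(1+C\eta)$ and $\sqrt{a^2+b^2}+C\eta$. So (C) holds for small $\eta$.

\smallskip
2. \emph{The domain.} Let $\Psi\in C_b^\infty(\R)$ satisfy $\Psi(y)=R-|y|$ for $\big||y|-R\big|\le2$, $\Psi\ge2$ for $|y|\le R-2$, and $\Psi\le-2$ for $|y|\ge R+2$. Put
$$
\delta:=\Psi(Y)-f(|D|),\qquad f(s):=\frac1{2(1+a)}\,\frac{s^2}{1+s^2},\qquad\Oc:=\{\delta>0\},
$$
where $Y$ and $D$ are viewed as functions of the state. On $\{|\delta|\le1\}$ we have $|\Psi'|=1$, and the coefficient of $dB$ in $d\delta(X)$ has modulus at least $1/2$. Hence a multiple of $\delta$ satisfies (D). Since $\Oc\subset\{|Y|<R\}$, Girsanov's theorem gives $\P[\theta^x\ge t]\le e^{2uR}e^{-\beta t}$ for all $x$. This includes (L).

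\smallskip
3. \emph{The initial defect.} While $|A|\le1$, It\^o's formula gives $dD=\Pi(D)(\ell\,dt+a\,dB+ib\,dB')$. So $D\equiv0$ on $\{\sup_{t\le1}|A_t|\le1\}$, because $A$ is constant after time $1$. On this event, $\theta$ is the exit time of $Y$ from $(-R,R)$.

The scheme reproduces $S$ and $Y$ exactly. Write $\Delta_k$ for the increment over $[t_k,t_{k+1}]$, put $\xi_k:=\ell h+a\Delta_kB+ib\Delta_kB'$, and define
$$
G_0:=0,\qquad G_{k+1}:=(1+\xi_k)G_k-\chi(t_k)^2(\Delta_kV)^2 .
$$
By induction, $\bar D_{t_k}:=\bar Z_{t_k}-\eta q_0(\bar A_{t_k})$ equals $\eta^3G_k$, provided that $\max_j|\bar A_{t_j}|\le1$ and $\eta^3|G_j|\le1$ for $j<k$.

Since $\E(\Delta_kV)^2=0$ and $\E|1+\xi_k|^2\ge1$, we have $\E|G_n|^2\ge ch$. The Burkholder--Davis--Gundy inequality and Gronwall's lemma give $\E\max_{k\le n}|G_k|^4\le Ch^2$. By the Paley--Zygmund and Markov inequalities there are $c_1,c_2,p_1>0$, independent of $n$, $\eta$ and $R$, such that
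$$
|G_n|\ge c_1\sqrt h\quad\text{and}\quad\max_{k\le n}|G_k|\le c_2\sqrt h
$$
with probability at least $p_1$. Let $H\in\Fc_1$ be the event that, in addition, $|A|\le1$, $|\bar A|\le1$ and $|Y|\le R/2$ on $[0,1]$. We fix $\eta$ small and $R$ large enough that $\P[H]\ge p_1/2$ for all $n$.

\smallskip
4. \emph{Its growth.} Let $T$ be the largest grid point with
$$
c_2\eta^3\sqrt h\,e^{g'(T-1)+2aR+1}\le1,
$$
so that $T=(2g')^{-1}\log(1/h)+O(1)$. For $k\ge n$ we have $G_{k+1}=(1+\xi_k)G_k$. For $|\xi|\le1/2$ we have $\log|1+\xi|=\Re\xi-\frac12\Re(\xi^2)+O(|\xi|^3)$. Hence, if $|\xi_j|\le1/2$ for all $j<nT$,
$$
|G_k|=|G_n|\exp\big(g'(t_k-1)+a(Y_{t_k}-Y_1)+\varrho_k\big),\qquad1\le t_k\le T .
$$
The remainder $\varrho_k$ consists of multiples of the martingales with increments $(\Delta_jB)^2-h$ and $(\Delta_jB')^2-h$, and of at most $T/h$ terms of ${\bf L}_4$-norm $O(h^{3/2})$. So $\max_k|\varrho_k|$ is bounded by a variable of ${\bf L}_4$-norm $O(T\sqrt h)$. Thus, outside an event ${\cal E}$ of probability $O(h)$, all $|\xi_j|\le1/2$ and all $|\varrho_k|\le1$.

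Suppose that $H\setminus{\cal E}$ occurs and that $|Y|<R$ on $[1,T]$. Then $\eta^3|G_k|\le1$ for all $t_k\le T$. By the maximality of $T$,
$$
|\bar D_T|=\eta^3|G_{nT}|\ge c_3:=(c_1/c_2)\,e^{-4aR-2-g'} .
$$

\smallskip
5. \emph{Conclusion.} Let $H'$ be the event that $|Y|<R$ on $[1,T+1]$ and $Y_T>R-f(c_3)$. On $(H\cap H')\setminus{\cal E}$ we have $\delta(\bar X_T)<0$, so $\bar\theta\le T$, whereas $\theta>T+1$. The principal Dirichlet eigenvalue of $-\frac12\,d^2/dy^2$ on $(-R,R)$ is smaller than $2R^{-2}$. Girsanov's theorem and the eigenfunction expansion of the killed heat kernel therefore give
$$
\P[H'\mid\Fc_1]\ge c\,e^{-(\beta+2R^{-2})T}\quad\text{on }H .
$$
By \eqref{eq:gprime}, $\P[\theta-\bar\theta\ge1]\ge ch^\alpha-O(h)$, which proves the theorem. \qed

\appendix
\section{Appendix}

\subsection{Verification of \eqref{eq:condL}}\label{app:L}

By the strong Markov property, \eqref{eq:condL} holds for the diffusion. For the scheme, let $z\in\partial\Oc$. By (D) and scaling, the probability that $(D\delta\,\sigma)(z)W_t\le-2\sqrt s$ for all $t\in[s,2s]$ is at least some $2c_0>0$, independent of $z$ and $s$. By \eqref{eq:local} we can fix $s\in(0,1]$ such that $\delta(X^z)\le-\sqrt s$ on $[s,2s]$ with probability at least $c_0$.

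Let $x\in\Oc$. Since $\P[\theta^x\le2L]\ge1/2$, with probability at least $c_0/2$ we have $\delta(X^x)\le-\sqrt s$ on some interval of length $s$ in $[0,2L+2]$. This interval meets $\pi$ if $h\le s$. Lemma \ref{lem:growth}, whose proof uses only (C), gives
$$
\P\Big[\sup_{t\le2L+2}|X^x_t-\bar X^x_t|\ge\sqrt s\Big]\le Ch/s .
$$
Hence $\P[\bar\theta^x\le2L+2]\ge c_0/4$ for all $x$ and all grids of small mesh. Iterating with the Markov property at grid times bounds $\E\bar\theta^x$ uniformly. Conditioning at the first grid point after $\tau$ then gives \eqref{eq:condL}. \qed

\subsection{Proof of Lemma \ref{lem:clt}}\label{app:clt}

At the grid points, $X$ and $\tilde X$ have the same Euler scheme, and both processes have the same law. This gives the first assertion. For the second we follow the usual route to the limit law of a discretization error \cite{JP}. Put $w_t:=W_t-W_{\phi_t}$. The symbol $O(h)$ refers to all ${\bf L}_q$-norms, uniformly in $t\le1$.

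\smallskip
1. Time reversal turns the iterated integral $\int w^l\,dW^j$ over one step into $\int w^j\,dW^l$. At the grid points, the Milstein scheme of $\tilde X$ therefore coincides with the adapted process $Y$ given by $Y_0=x_0$ and
$$
dY=\mu(Y_\phi)\,dt+\sum_j\Big(\sigma_j(Y_\phi)+\sum_l(D\sigma_l\,\sigma_j)(Y_\phi)\,w^l\Big)dW^j .
$$
This scheme has strong order one \cite{KP}, so $\|\tilde X_1-Y_1\|_2\le Ch$.

We have $D\sigma_l\,\sigma_j=D\sigma_j\,\sigma_l+[\sigma_j,\sigma_l]$ and $Y-Y_\phi=\sigma(Y_\phi)w+O(h)$. Gronwall's lemma gives $E:=Y-X=O(\sqrt h)$. Taylor's formula then yields
\begin{align*}
dE={}&\big(D\mu(X)E-(D\mu\,\sigma)(X_\phi)w+O(h)\big)dt\\
&+\sum_j\Big(D\sigma_j(X)E+\sum_l[\sigma_j,\sigma_l](X_\phi)w^l+O(h)\Big)dW^j .
\end{align*}
Put $K_{jl}(s):=J_s^{-1}[\sigma_j,\sigma_l](X_s)$. By variation of constants,
$$
J_1^{-1}E_1=\sum_{j,l}\int_0^1K_{jl}(\phi_s)w^l_s\,dW^j_s+\int_0^1H_{\phi_s}w_s\,ds+O(h),
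$$
where $H$ is adapted and bounded in every ${\bf L}_q$. The Lebesgue integral is a sum of $n$ martingale differences of size $O(h^{3/2})$, so it is $O(h)$.

\smallskip
2. Let $N^n_t:=h^{-1/2}\sum_{j,l}\int_0^tK_{jl}(\phi_s)w^l_s\,dW^j_s$. The orthogonality argument just used gives $\langle N^n,W\rangle_t\to0$ in probability. Since $\E_{\phi_s}[w^l_sw^{l'}_s]=\1_{\{l=l'\}}(s-\phi_s)$, it also gives
$$
\langle N^n\rangle_t\to\Sigma_t:=\frac12\sum_{j,l}\int_0^tK_{jl}(s)K_{jl}(s)^\top ds\quad\text{in probability.}
$$
In a Brownian filtration, these two limits imply that $N^n_1$ converges stably to a vector which, given $W$, is centered Gaussian with covariance $\Sigma_1$; see \cite{Ja}. Hence $U_n$ converges stably, and the limit has conditional covariance $J_1\Sigma_1J_1^\top$.

\smallskip
3. It remains to invert $\Sigma_1$, for which we use the bracket argument familiar from Malliavin calculus. Let ${\cal N}\subset\Oc$ be an open neighbourhood of $x^*$ on which the fields in (B) span $\R^d$. For each such field $V$, the bracket of $J^{-1}V(X)$ with $W^j$ is $\int_0^\cdot J_s^{-1}[\sigma_j,V](X_s)\,ds$. Outside one null set, all these brackets are, at all rational times, limits of Riemann sums along a fixed sequence of partitions.

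Outside that null set, the following therefore holds for all $\xi\in\R^d$ at once: if $\xi^\top J^{-1}V(X)$ vanishes on $[0,1]$, then so does $\xi^\top J^{-1}[\sigma_j,V](X)$. If $\Sigma_1\xi=0$, the premise holds for all $V=[\sigma_j,\sigma_l]$, and by induction for all the fields in (B). Evaluating at time $1/2$ gives $\xi=0$ on $\{X_{1/2}\in{\cal N}\}$. \qed

\end{document}
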